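\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Leg}{\mathcal{L}}
\newcommand{\RR}{\mathbb R}
\newcommand{\Nx}{N^{\times}}

\begin{document}

\title{Equifocality of a singular Finsler foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every singular Finsler foliation is equifocal: the end point map of a normal foliated vector field along a regular leaf is a submersion onto an open subset of a leaf. This solves a problem left open by Alexandrino, Alves and Javaloyes. The metric need not be complete, reversible or analytic, the leaves need not be closed, and their tangent spaces need only be spanned by continuous vector fields. The result extends to all normal directions of all singular leaves. If the vector fields are smooth, the geodesic flow can be replaced by any Hamiltonian flow that preserves the conormal directions, which covers semi-riemannian and sub-riemannian metrics.
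\end{abstract}
\maketitle

\section{Introduction}

This section fixes the terminology and states the results, Theorems \ref{thm-finsler} and \ref{thm-ham} and Corollary \ref{cor}.

A Finsler metric $F$ on a manifold $M$ is smooth off the zero section and has a positive definite fundamental tensor $g_v$ (see \cite{BCS}). It is not assumed to be reversible or complete. A vector $v$ is \emph{orthogonal} to a submanifold $L$ if $v=0$ or $g_v(v,\cdot)$ vanishes on the tangent space of $L$.

\begin{dfn}[s.F.f.]
Let $\F$ be a partition of $M$ into connected, injectively immersed, smooth submanifolds, the \emph{leaves}.
\begin{enumerate}
\item $\F$ is a \emph{continuous} (resp.\ \emph{smooth}) \emph{singular foliation} if every vector tangent to a leaf is a value of a continuous (resp.\ smooth) vector field on $M$ that is everywhere tangent to the leaves.
\item Such an $\F$ is a continuous (resp.\ smooth) \emph{singular Finsler foliation}, abbreviated s.F.f., if it is \emph{transnormal}: a geodesic that is orthogonal to a leaf at one time is orthogonal to the leaves at all times.
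\end{enumerate}
\end{dfn}

The leaf through $x$ is denoted by $L_x$. Leaves of maximal dimension, and their points, are called \emph{regular}. Smooth s.F.f.\ were introduced in \cite{AAJ1}. For a riemannian metric they are the singular riemannian foliations (s.r.f.) of Molino \cite{Molino}. There are smooth s.F.f.\ that are not s.r.f.\ for any metric, and continuous s.F.f.\ that are not smooth (Remarks \ref{rem-nonriem} and \ref{rem-nonsmooth}).

We will see that near a regular point a continuous s.F.f.\ is given by the fibers of a smooth submersion. A smooth field $\xi$ of orthogonal vectors along an open subset $U$ of a regular leaf is a \emph{normal foliated vector field} if its image under these submersions is locally constant. Its \emph{end point map} is $\eta_\xi(x):=\exp_x(\xi(x))$.

Equifocal submanifolds go back to Terng and Thorbergsson \cite{TT}. Alexandrino and T\"oben \cite{AT} proved that the regular leaves of a s.r.f.\ on a complete riemannian manifold are \emph{equifocal}, in the sense that $\eta_\xi$ locally has constant rank and maps onto an open subset of a leaf; see also \cite{LT}. Alexandrino \cite{Alex} noted that the proof applies to singular leaves if $\xi$ is tangent to the stratum. Versions for transnormal submetries of riemannian manifolds are due to Mendes and Radeschi \cite{MR}, Kapovitch and Lytchak \cite[Proposition 12.7]{KL}, and Lytchak and Wilking \cite{LW}. In \cite{KL,LW} no vector fields are required and the fibers need only be $C^{1,1}$, but the fibers are closed. It is asked in \cite{LW} how much of that theory survives for transnormal decompositions with non-closed leaves.

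In Finsler geometry, Alexandrino, Alves and Javaloyes proved equifocality in two cases. The first is that of smooth s.F.f.\ with (locally) closed leaves on Randers manifolds whose wind is an infinitesimal homothety \cite{AAJ1}. The second is that of regular fibers of analytic maps on complete analytic Finsler manifolds \cite{AAJ2}. The general case is pointed out as a problem in the introduction of \cite{AAJ2} and, as far as we know, has remained open. We settle it here.

To treat all leaves at once we work in the cotangent bundle $\tau:T^*M\to M$. Let $\nu^*L$ be the conormal bundle of a leaf $L$, and set
\[
N:=\bigcup_{L\in\F}\nu^*L,\qquad \Nx:=N\setminus\{\text{zero section}\}.
\]
The Legendre map $\Leg(v)=g_v(v,\cdot)$ identifies orthogonal vectors with elements of $N$. It conjugates the geodesic flow to the local Hamiltonian flow $\phi_t$ of $h=\frac12 (F^*)^2$, where $F^*$ is the dual norm. Thus transnormality says that $\Nx$ is invariant under $\phi_t$.

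\begin{rem}\label{rem-bott}
Let $(x',x'')$ be foliated coordinates of a regular foliation, with plaques $x''=\mathrm{const}$, and let $(\zeta',\zeta'')$ be the dual fiber coordinates. Then $N=\{\zeta'=0\}$. A section of $\nu^*L$ is \emph{Bott-parallel} if $\zeta''$ is locally constant along it.
\end{rem}

Our main result is the following.

\begin{thm}\label{thm-finsler}
Let $\F$ be a continuous s.F.f.\ on a Finsler manifold $M$. Then $\Nx$ has a partition into connected, injectively immersed submanifolds, called \emph{characteristics}, with the following properties.
\begin{enumerate}
\item[(1)] Each characteristic $C$ is an immersed submanifold of $\nu^*L$ for some leaf $L$, regular or not, and $\tau:C\to L$ is a submersion.
\item[(2)] Let $U$ be a connected open subset of a characteristic on which $\phi_t$ is defined. Then $\phi_t$ maps $U$ diffeomorphically onto an open subset of a characteristic. Hence $\eta_t:=\tau\circ\phi_t$ is a submersion of $U$ onto an open subset of a leaf.
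\item[(3)] The regular points form an open set, on which $\F$ is a smooth regular foliation. Over a regular leaf the characteristics are locally the graphs of the Bott-parallel sections.
\item[(4)] Let $\xi$ be a normal foliated vector field along a connected open subset $U$ of a regular leaf, such that $\eta_\xi$ is defined on $U$. Then $\eta_\xi(U)$ is an open subset of a leaf $L'$, and $d\eta_\xi$ has constant rank $\dim L'$.
\end{enumerate}
\end{thm}

For smooth foliations the metric can be dispensed with.

\begin{dfn}
Let $h$ be a smooth function on an open subset of $T^*M$. We call $\F$ \emph{$h$-transnormal} if every trajectory of the Hamiltonian flow of $h$ that meets $N$ is contained in $N$.
\end{dfn}

\begin{thm}\label{thm-ham}
Let $\F$ be a smooth singular foliation of a manifold $M$. Then $N$ has a partition into characteristics, depending only on $\F$, that satisfies Items (1) and (3) of Theorem \ref{thm-finsler}. It satisfies Item (2) for the flow of every function $h$ for which $\F$ is $h$-transnormal. For a smooth s.F.f.\ the two partitions agree on $\Nx$.
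\end{thm}

No convexity, homogeneity or nondegeneracy of $h$ is needed. In particular the theorem applies to the transnormal singular foliations of semi-riemannian manifolds considered in \cite{AO}, including degenerate leaves and null geodesics, and to normal sub-riemannian geodesics.

\begin{cor}\label{cor}
Let $\F$ be a continuous s.F.f.\ on a forward and backward complete Finsler manifold. Alternatively, let $\F$ be smooth and $h$-transnormal for a function $h:T^*M\to\RR$ with complete flow. Let $C$ be a characteristic over a leaf $L$, and let $L'$ be the leaf containing $\eta_t(C)$.
\begin{enumerate}
\item[(1)] The map $\eta_t:C\to L'$ is onto. It is a covering if $L'$ is regular. If $\F$ is smooth, it is a locally trivial fibration for every $L'$.
\item[(2)] If $L$ is regular, then $\tau:C\to L$ is a covering. If moreover $L$ has trivial holonomy, it is a diffeomorphism, so that (1) describes the end point map $L\to L'$.
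\item[(3)] In the Finsler case, if $M$ is connected and $L$ is a closed subset, then every other leaf equals $\eta_1(C)$ for some characteristic $C$ over $L$.
\end{enumerate}
\end{cor}

For smooth s.r.f.\ we claim only a new proof. For riemannian metrics, the new case is that of continuous foliations with non-closed leaves. Our leaves are smooth submanifolds, so we do not recover the results of \cite{KL,LW} on fibers of low regularity, nor those of \cite{AAJ2} on maps whose singular fibers are not manifolds. We do not decide whether the continuous vector fields can be omitted altogether.

The proofs use neither the homothetic transformation lemma nor the changes of metric of \cite{AT}. Instead, the tangent spaces of the characteristics are defined using only the closed set $N$ and the symplectic form, which makes their invariance automatic. For regular riemannian foliations, the invariance of the null foliation of the coisotropic manifold $N$ is classical; see Sandoval \cite{Sa1}, and \cite{Sa2} for a stratumwise version. Nahari and Strobl \cite{NS} study s.r.f.\ through the ideal generated by fiberwise linear functions on $T^*M$, whereas Section \ref{sec-ham} uses the full vanishing ideal of $N$. Symplectic complements of tangent cones appear in the notion of an involutive set in \cite{KS}. Proposition \ref{prop-limit} is a Hamiltonian form of an observation of Wilking \cite{Wilking} on Jacobi fields, which is also used in \cite{LT,AAJ2}.

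Section \ref{sec-prop} contains the infinitesimal statements on which Theorem \ref{thm-finsler} rests, and that theorem is proved in Section \ref{sec-thm}. Theorem \ref{thm-ham} is proved in Section \ref{sec-ham} and Corollary \ref{cor} in Section \ref{sec-cor}.

\section{Properties of a continuous s.F.f.}\label{sec-prop}

In this section $\F$ is a continuous s.F.f.\ on an $n$-dimensional Finsler manifold $M$. We write $N_x:=N\cap T_x^*M$. This is a linear subspace, namely the annihilator of $T_xL_x$.

The set $N$ is closed, being the common zero set of the functions $\alpha\mapsto\alpha(Y)$, where $Y$ runs over the continuous vector fields tangent to the leaves. Passing to annihilators, we obtain
\begin{equation}\label{eq-lsc}
x_j\to x\ \text{ and }\ T_{x_j}L_{x_j}\to E\quad\Longrightarrow\quad T_xL_x\subset E .
\end{equation}
In particular, the dimension of the leaves is lower semicontinuous.

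We first check that a map tangent to the leaves cannot move from one leaf to another.

\begin{prop}\label{prop-tangent}
Let $S$ be a connected manifold and $f:S\to M$ a $C^1$ map with $df(T_sS)\subset T_{f(s)}L_{f(s)}$ for all $s$. Then $f(S)$ lies in one leaf $L$, and $f:S\to L$ is continuous. Hence it is smooth if $f$ is smooth.
\end{prop}

\begin{proof}
Fix $s_0\in S$ and put $x=f(s_0)$. Choose a compact disc $D\subset L_x$ with $x$ in its interior, and set $\rho(z):=\min_{p\in D}d(p,z)$. For $z$ in a small neighborhood $B$ of $x$, the minimum is attained at an interior point of $D$ and is realized by a geodesic. If $z\notin D$, this geodesic starts orthogonally to $L_x$ by the first variation formula. By transnormality it ends orthogonally to $L_z$.

Let $c$ be a $C^1$ curve in $B$, tangent to the leaves, with $c(0)=x$. Suppose $\rho(c(s))>0$. Moving the end point of the above geodesic along $c$, the first variation formula gives
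\[
\rho(c(s+\delta))\le\rho(c(s))+o(|\delta|)
\]
as $\delta\to0$ from either side. So the continuous function $\rho\circ c$ is both nonincreasing and nondecreasing on each interval where it is positive. Since $\rho(c(0))=0$, it vanishes identically.

Thus $f$ maps a neighborhood of $s_0$ into $D$. As $D$ is compact, it is embedded in $M$, so $f$ is continuous into $L_x$ near $s_0$. The preimages of the leaves are therefore open, and we conclude because $S$ is connected.
\end{proof}

Let $\omega=\sum dx_i\wedge d\zeta_i$ be the canonical symplectic form, and define Hamiltonian vector fields by $\omega(X_f,\cdot)=df$. For $\alpha\in N_x$, let $V_\alpha:=\ker d\tau_\alpha\cong T^*_xM$ and $\ell_\alpha:=T_\alpha(\nu^*L_x)$. The subspace $\ell_\alpha$ is Lagrangian, and
\begin{equation}\label{eq-linear}
d\tau(\ell_\alpha)=T_xL_x,\qquad \ell_\alpha\cap V_\alpha=N_x,\qquad \omega(w,b)=b(d\tau\, w)\quad\text{for } b\in V_\alpha .
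\end{equation}

From now on $\alpha\in\Nx$ and $x=\tau(\alpha)$. We set
\[
\alpha_t:=\phi_t(\alpha),\qquad \gamma(t):=\tau(\alpha_t),\qquad E_t:=d(\tau\circ\phi_t)_\alpha .
\]
Let $A:T_x^*M\to T_xM$ be the fiberwise Hessian of $h$ at $\alpha$. It is positive definite, that is, $b(Ab)>0$ for $b\neq0$. Since $N_x$ annihilates $T_xL_x$, it follows that
\begin{equation}\label{eq-transverse}
T_xL_x\cap A(N_x)=0 .
\end{equation}

\begin{prop}\label{prop-limit}
Let $S\subset\ell_\alpha$ be a linear subspace. For all small $t\neq0$ the map $E_t$ is injective on $S$, and
\[
\lim_{t\to0}E_t(S)=d\tau(S)\oplus A(S\cap V_\alpha).
\]
\end{prop}

\begin{proof}
In canonical coordinates $\tau\phi_t(x,\zeta)=x+t\,\partial_\zeta h+O(t^2)$, smoothly in $(x,\zeta)$. Hence $E_tw\to d\tau\,w$ for every $w$, and $t^{-1}E_tb\to Ab$ for $b\in V_\alpha$.

Write $S=S'\oplus(S\cap V_\alpha)$. The linear maps $w+b\mapsto E_tw+t^{-1}E_tb$ on $S$ have image $E_t(S)$, and they converge to $w+b\mapsto d\tau\,w+Ab$. The limit map is injective by \eqref{eq-linear} and \eqref{eq-transverse}. Both claims follow.
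\end{proof}

\begin{dfn}
The \emph{tangent cone} $Z_\alpha\subset T_\alpha T^*M$ is the set of all limits $\lim(\beta_j-\alpha)/s_j$, computed in any chart, where $\beta_j\in N$, $s_j>0$ and $s_j\to0$. The \emph{characteristic space} at $\alpha$ is the linear subspace
\[
K_\alpha:=\{w\in T_\alpha T^*M:\ \omega(w,z)=0\text{ for all }z\in Z_\alpha\}.
\]
We call $\alpha$ \emph{basic} if $\alpha=\sigma(x)$ for a smooth closed $1$-form $\sigma$, defined near $x$, with values in $N$.
\end{dfn}

Below, $d\sigma$ always denotes the tangent map of $\sigma$, regarded as a map into $T^*M$.

\begin{prop}\label{prop-K}
\
\begin{enumerate}
\item[(a)] $d\phi_t(K_\alpha)=K_{\alpha_t}$ whenever $\alpha_t$ is defined, and $dh(K_\alpha)=0$.
\item[(b)] If $\Lambda\subset N$ is a Lagrangian submanifold through $\alpha$, then $K_\alpha\subset T_\alpha\Lambda$. In particular $K_\alpha\subset\ell_\alpha$.
\item[(c)] If $\alpha=\sigma(x)$ is basic, then $K_\alpha=d\sigma(T_xL_x)$.
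\item[(d)] For every small $t\neq0$, the map $\phi_t$ sends a neighborhood $O$ of $\alpha$ in $\nu^*L_x$ diffeomorphically onto the graph of a closed $1$-form with values in $N$. In particular $\alpha_t$ is basic.
\end{enumerate}
\end{prop}

\begin{proof}
The map $\phi_t$ is a symplectomorphism from a neighborhood of $\alpha$ onto a neighborhood of $\alpha_t$, and both it and its inverse preserve $N$. So it preserves tangent cones and characteristic spaces. The trajectory of $\alpha$ lies in $N$, so $X_h(\alpha)\in Z_\alpha$ and $dh=\omega(X_h,\cdot)$ vanishes on $K_\alpha$. This proves (a).

For (b), note that $T_\alpha\Lambda\subset Z_\alpha$ and that $T_\alpha\Lambda$ is its own symplectic complement.

We turn to (c). The graph of $\sigma$ is Lagrangian, so (b) gives
\[
K_\alpha\subset d\sigma(T_xM)\cap\ell_\alpha\subset d\sigma(T_xL_x).
\]
Conversely, let $z=\lim(\beta_j-\alpha)/s_j\in Z_\alpha$ and put $x_j=\tau(\beta_j)$. Since $N_{x_j}$ is a linear space, it contains $(\beta_j-\sigma(x_j))/s_j$. These covectors converge to the vertical vector $b:=z-d\sigma(d\tau\,z)$. Since $N$ is closed, $b\in N_x$. Hence for $v\in T_xL_x$,
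\[
\omega(d\sigma\,v,z)=\omega(d\sigma\,v,\,d\sigma(d\tau\,z))+\omega(d\sigma\,v,b)=0+b(v)=0 .
\]
Thus $d\sigma\,v\in K_\alpha$.

Finally, Proposition \ref{prop-limit} with $S=\ell_\alpha$ shows that $\tau\circ\phi_t$, restricted to the $n$-manifold $\nu^*L_x$, is a local diffeomorphism at $\alpha$. So for a small neighborhood $O$, the Lagrangian submanifold $\phi_t(O)\subset N$ is a graph over an open subset of $M$. A $1$-form with Lagrangian graph is closed, which proves (d).
\end{proof}

The next proposition is the infinitesimal form of equifocality.

\begin{prop}\label{prop-onto}
For every $\alpha\in\Nx$ we have $d\tau(K_\alpha)=T_xL_x$. Moreover, for small $t\ne0$, the map $E_t:K_\alpha\to T_{\gamma(t)}L_{\gamma(t)}$ is an isomorphism.
\end{prop}

\begin{proof}
The second claim follows from Items (a), (d) and (c) of Proposition \ref{prop-K}. By Item (b), $d\tau(K_\alpha)\subset T_xL_x$ and $K_\alpha\cap V_\alpha\subset N_x$. Proposition \ref{prop-limit} with $S=K_\alpha$, together with \eqref{eq-lsc}, gives
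\[
T_xL_x\subset\lim_{t\to0}T_{\gamma(t)}L_{\gamma(t)}=d\tau(K_\alpha)\oplus A(K_\alpha\cap V_\alpha).
\]
So each $v\in T_xL_x$ can be written as $v=a+Ab$ with $a\in d\tau(K_\alpha)$ and $b\in N_x$. Then $Ab=v-a\in T_xL_x$, and \eqref{eq-transverse} forces $Ab=0$. Hence $v=a$.
\end{proof}

Since $\dim K_{\alpha_t}$ does not depend on $t$, we obtain the following.

\begin{cor}
Along a geodesic orthogonal to the leaves, the dimension of the leaves is constant outside a discrete set of times, where it is smaller.
\end{cor}

\begin{prop}\label{prop-regular}
If $x$ is a regular point, then every nonzero $\alpha\in N_x$ is basic.
\end{prop}

\begin{proof}
Fix a small $t\neq0$. By Proposition \ref{prop-onto}, $\dim K_\alpha=\dim L_{\gamma(t)}\le\dim L_x$ and $d\tau(K_\alpha)=T_xL_x$. Hence $K_\alpha\cap V_\alpha=0$.

Let $\Lambda$ be the image under $\phi_{-t}$ of a small neighborhood of $\alpha_t$ in $\nu^*L_{\gamma(t)}$. It is a Lagrangian submanifold through $\alpha$ contained in $N$. It suffices to show that $T_\alpha\Lambda\cap V_\alpha=0$, for then $\Lambda$ is the graph of a closed form near $\alpha$.

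Let $b\in T_\alpha\Lambda\cap V_\alpha$. Since $K_\alpha\subset T_\alpha\Lambda$, we have $b(d\tau\,w)=\omega(w,b)=0$ for all $w\in K_\alpha$. By Proposition \ref{prop-onto}, $b\in N_x\subset\ell_\alpha$. Furthermore,
\[
E_tb\in d\tau(\ell_{\alpha_t})=T_{\gamma(t)}L_{\gamma(t)}=E_t(K_\alpha).
\]
As $E_t$ is injective on $\ell_\alpha$, we conclude that $b\in K_\alpha\cap V_\alpha=0$.
\end{proof}

\section{Proof of Theorem \ref{thm-finsler}}\label{sec-thm}

It remains to integrate the spaces $K_\alpha$, and we do this locally first. A $C^1$ map $f:S\to T^*M$ is \emph{tangent to $K$} if $f(S)\subset\Nx$ and $df(T_sS)\subset K_{f(s)}$ for all $s$. An \emph{integral manifold} is an injectively immersed submanifold of $T^*M$, contained in $\Nx$, whose tangent space at each of its points $\beta$ is $K_\beta$.

\begin{prop}\label{prop-local}
Through each $\alpha\in\Nx$ there passes an embedded integral manifold $S_\alpha$ with the following property. If $f$ is tangent to $K$ and $f(s_0)=\alpha$, then $f$ maps a neighborhood of $s_0$ into $S_\alpha$.
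\end{prop}

\begin{proof}
Choose $t$ and $O$ as in Proposition \ref{prop-K}(d), and let $\phi_t(O)$ be the graph of $\sigma$. Put $y=\gamma(t)$. Let $Q$ be a small open disc around $y$ in $L_y$, embedded in the domain of $\sigma$, and define
\[
S_\alpha:=\phi_{-t}(\sigma(Q)).
\]
By Items (c) and (a) of Proposition \ref{prop-K}, this is an integral manifold.

Let $f$ be as in the statement. By Proposition \ref{prop-K}(b), $\tau\circ f$ is tangent to the leaves. By Proposition \ref{prop-tangent} it is continuous into $L_x$ near $s_0$. Hence $f$ is continuous into $\nu^*L_x$ there, and it maps a neighborhood of $s_0$ into $O$. On this neighborhood
\[
\phi_t\circ f=\sigma\circ(\tau\circ\phi_t\circ f).
\]
The map $\phi_t\circ f$ is also tangent to $K$. So, by the same argument, $\tau\circ\phi_t\circ f$ is continuous into $L_y$ and takes values in $Q$ near $s_0$. Therefore $f$ takes values in $S_\alpha$ near $s_0$.
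\end{proof}

By Proposition \ref{prop-local} and the inverse function theorem, any integral manifold through $\alpha$ has an open neighborhood of $\alpha$ in common with $S_\alpha$. Hence the integral manifolds form a basis of a topology on $\Nx$. We define the \emph{characteristics} to be its connected components. They are integral manifolds, and Proposition \ref{prop-local} gives:
\begin{equation}\label{eq-stay}
\text{a map from a connected manifold, tangent to $K$, lies in one characteristic.}
\end{equation}

We now verify the four items.

\emph{Item (1).} For a characteristic $C$, the map $\tau|_C$ is tangent to the leaves. By Proposition \ref{prop-tangent} it is a smooth map into one leaf $L$, so $C$ is immersed in $\nu^*L$. By Proposition \ref{prop-onto}, $\tau:C\to L$ is a submersion.

\emph{Item (2).} By Proposition \ref{prop-K}(a), $\phi_t(U)$ is a connected integral manifold. Hence it is an open subset of a characteristic. Item (1), applied to this characteristic, gives the claim about $\eta_t$.

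\emph{Item (3).} The set of regular points is open by lower semicontinuity of the dimension. Let $x$ be regular and let $q$ be the codimension of $L_x$. Applying Proposition \ref{prop-regular} to a basis of $N_x$, we obtain smooth functions $u_1,\dots,u_q$ near $x$ whose differentials are independent and take values in $N$.

All leaves near $x$ have codimension $q$, so their tangent spaces are the kernels of the differential of the submersion $u=(u_1,\dots,u_q)$. By Proposition \ref{prop-tangent}, the connected components of the fibers of $u$ are open subsets of leaves. So $\F$ is a smooth regular foliation near $x$. The Bott-parallel sections are locally the restrictions to a plaque of the forms $\sum c_i\,du_i$ with constant $c_i$. The graphs of the nonzero ones are integral manifolds by Proposition \ref{prop-K}(c).

\emph{Item (4).} We use the coordinates of Remark \ref{rem-bott}. Since the flow preserves $\{\zeta'=0\}$, we have $\partial h/\partial x'=0$ on $\Nx$. Thus, on $N$, we can locally write $h=h_0(x'',\zeta'')$. The $x''$-component of the orthogonal vector $\Leg^{-1}(0,\zeta'')$ is $\partial h_0/\partial\zeta''$. This is an injective function of $\zeta''$, because $h_0$ is strictly convex in $\zeta''$. Hence a normal field $\xi$ is foliated if and only if $\Leg\circ\xi$ is Bott-parallel.

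If $\xi$ has a zero, then it vanishes identically and there is nothing to prove. Otherwise, by Item (3), $\Leg\circ\xi$ maps $U$ diffeomorphically onto a connected open subset of a characteristic. Since $\eta_\xi=\eta_1\circ\Leg\circ\xi$, Item (2) finishes the proof. \qed

\begin{rem}\label{rem-nonriem}
The theorem cannot be reduced to the riemannian case by changing the metric, a possibility raised as a question in \cite{AAJ1}. Take a reversible non-euclidean Minkowski norm on $\RR^n$, $n\geq2$. The origin and the spheres around it form a smooth s.F.f., whose orthogonal geodesics are the lines through $0$. If this were a s.r.f.\ for a riemannian metric, the small spheres would be distance spheres of that metric. Rescaling, the unit sphere would be an ellipsoid, which it is not.
\end{rem}

\begin{rem}\label{rem-nonsmooth}
Choose a reversible Finsler metric on $\RR^3$ and a short open segment $P$ such that the quotient norms on $T_p\RR^3/T_pP$, $p\in P$, are not all linearly isometric. In a thin tubular neighborhood of $P$, let $\rho$ be the distance from $P$. Then $P$ and the positive level sets of $\rho$ form a transnormal partition.

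The limits of $d\rho$ at $P$ are conormal to $P$. So if a vector field is tangent to $P$ along $P$, its euclidean orthogonal projection to the leaves is continuous. Thus we have a continuous s.F.f. It is not smooth. Otherwise the flows of smooth vector fields tangent to the leaves would act transitively on $P$ and preserve $\rho$, and their differentials would be isometries between the quotient norms.
\end{rem}

\section{Proof of Theorem \ref{thm-ham}}\label{sec-ham}

Now $\F$ is a smooth singular foliation and no metric is given. As before, $N$ is closed and \eqref{eq-linear} holds. Let $I$ be the ideal of all smooth functions on $T^*M$ that vanish on $N$. For $\alpha\in N$ set
\[
K'_\alpha:=\{X_f(\alpha): f\in I\}.
\]
Multiplying by cutoff functions, we may restrict to functions $f$ with compact support in any given neighborhood of $\alpha$.

\begin{lemma}\label{lemma-ideal}
\
\begin{enumerate}
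\item[(a)] $K'_\alpha\subset\ell_\alpha$ and $d\tau(K'_\alpha)=T_xL_x$, where $x=\tau(\alpha)$.
\item[(b)] If $f\in I$ and $X_f$ is complete, then its flow restricts to a smooth flow on each $\nu^*L$.
\end{enumerate}
\end{lemma}

\begin{proof}
A function $f\in I$ vanishes on the Lagrangian submanifold $\nu^*L$, so $X_f$ is tangent to $\nu^*L$. If $Y$ is a smooth vector field tangent to the leaves, then $p_Y(\alpha):=\alpha(Y)$ belongs to $I$, and $d\tau(X_{p_Y})=Y$. This proves (a).

Let $c:\RR\to T^*M$ be an integral curve of $X_f$ that meets $N$. If $c(s)\in\nu^*L$, then near $s$ the curve $c$ agrees with an integral curve of the restriction of $X_f$ to $\nu^*L$. So each set $c^{-1}(\nu^*L)$ is open. The union $c^{-1}(N)$ of these sets is also closed, hence equals $\RR$. As the sets are disjoint, one of them equals $\RR$. The restricted vector field is therefore complete, which proves (b).
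\end{proof}

We use the orbit theorem of Sussmann \cite{Sussmann} in the following form. \emph{Let $\mathcal D$ be a family of complete smooth vector fields on a manifold, and let $G$ be the group generated by their flows. Then each $G$-orbit is a connected, injectively immersed submanifold, on which these flows are smooth. Its tangent spaces are spanned by the fields $g_*X$ with $g\in G$ and $X\in\mathcal D$.}

Let $\mathcal D$ consist of the complete fields $X_f$ with $f\in I$. By Lemma \ref{lemma-ideal}(b), each $g\in G$ is a symplectomorphism preserving $N$. Hence $g_*X_f=X_{f\circ g^{-1}}\in\mathcal D$. We define the characteristics to be the $G$-orbits in $N$. Their tangent spaces are then the spaces $K'_\alpha$.

Choose compactly supported $f_1,\dots,f_k\in I$ whose Hamiltonian fields form a basis of $K'_\alpha$ at $\alpha$, and let $\psi^1,\dots,\psi^k$ be their flows. For $s$ near $0\in\RR^k$, the map
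\begin{equation}\label{eq-chart}
s\mapsto\psi^1_{s_1}\circ\cdots\circ\psi^k_{s_k}(\alpha)
\end{equation}
parametrizes a neighborhood of $\alpha$ in its characteristic.

\emph{Item (1).} By Lemma \ref{lemma-ideal}(b), each characteristic lies in one $\nu^*L$, and \eqref{eq-chart} is smooth as a map into $\nu^*L$. The projection to $L$ is a submersion by Lemma \ref{lemma-ideal}(a).

\emph{Item (2).} Let $\F$ be $h$-transnormal, and let $\Omega_t$ be the domain of $\phi_t$. Then $\phi_t:\Omega_t\to\Omega_{-t}$ is a symplectomorphism that maps $N\cap\Omega_t$ onto $N\cap\Omega_{-t}$. So $f\mapsto f\circ\phi_{-t}$ is a bijection between the elements of $I$ with compact support in $\Omega_t$ and those with compact support in $\Omega_{-t}$. Moreover, $\phi_t$ conjugates the corresponding flows.

It follows that $d\phi_t(K'_\alpha)=K'_{\phi_t(\alpha)}$. Choosing the $f_i$ with support in $\Omega_t$, we see that $\phi_t$ carries \eqref{eq-chart} to a parametrization of the same kind at $\phi_t(\alpha)$. Thus $\phi_t$ is locally a diffeomorphism between characteristics. Since $\phi_t$ is injective and $U$ is connected, Item (2) follows.

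\emph{Item (3).} The regular set is open, and $T\F$ is a smooth integrable subbundle there. In the coordinates of Remark \ref{rem-bott}, the differentials at $\alpha$ of the elements of $I$ are the linear combinations of the $d\zeta'_i$. So $K'_\alpha$ is spanned by the $\partial/\partial x'_i$, as required.

Finally, let $\F$ be a smooth s.F.f. The zero section is a closed Lagrangian submanifold contained in $N$, so it is $G$-invariant. For $\alpha\in\Nx$ and $f\in I$, the differential $df$ vanishes on $Z_\alpha$. Hence $K'_\alpha\subset K_\alpha$.

If $\alpha$ is basic, then $d\tau$ is injective on $K_\alpha$ and maps both spaces onto $T_xL_x$, so the two spaces are equal. By Proposition \ref{prop-K}(d) and the invariance of $K$ and $K'$ under $\phi_t$, they are equal for all $\alpha\in\Nx$. So each characteristic of Section \ref{sec-thm} is a disjoint union of $G$-orbits that are open in it. Being connected, it is a single orbit. \qed

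\section{Proof of Corollary \ref{cor}}\label{sec-cor}

The flow is complete, so Item (2) of Theorem \ref{thm-finsler}, or of Theorem \ref{thm-ham}, applies to whole characteristics, for both $t$ and $-t$. Hence $\phi_t$ maps $C$ diffeomorphically onto a characteristic $C'$ over $L'$, and $\eta_t=\tau|_{C'}\circ\phi_t$. To prove (1) and (2) it therefore suffices to study the projection $\tau:C\to L$ of an arbitrary characteristic.

First suppose that $L$ is regular. The germs of Bott-parallel sections of the flat bundle $\nu^*L$ form a covering space of $L$. By Item (3) of the theorems, $C$ is one of its connected components. If the holonomy of $L$ is trivial, then so is the holonomy of this flat bundle, and the covering $C\to L$ has one sheet.

Next suppose that $\F$ is smooth, and let $x\in L$. Choose compactly supported smooth vector fields $Y_1,\dots,Y_d$, tangent to the leaves, that form a basis of $T_xL$ at $x$. The fields $X_{p_{Y_i}}$ generate the cotangent lifts of the flows of the $Y_i$. So they are complete and belong to $\mathcal D$.

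For $s\in\RR^d$, let $\theta_s$ be the composition of the flows of the $Y_i$ at the times $s_i$, and let $\hat\theta_s\in G$ be its lift. The map $s\mapsto\theta_s(x)$ is a diffeomorphism from a small ball $B$ onto an open set $W\subset L$. Therefore
\[
B\times(C\cap\tau^{-1}(x))\to C\cap\tau^{-1}(W),\qquad(s,\beta)\mapsto\hat\theta_s(\beta),
\]
is a diffeomorphism over $W$. As $L$ is connected, $\tau:C\to L$ is a surjective, locally trivial fibration.

Now let $\F$ be a continuous s.F.f. The set $\tau(C)$ is open in $L$, and we show that it is closed. Let $\beta_j\in C$ be such that $x_j=\tau(\beta_j)$ converges in $L$ to a point $x$. By Proposition \ref{prop-K}(a), $h$ is constant on $C$. So a subsequence of $(\beta_j)$ converges in $\nu^*L$ to a nonzero $\beta\in N_x$.

Take a neighborhood $O$ of $\beta$ and a time $t$ as in Proposition \ref{prop-K}(d). By Items (a) and (c) of that proposition, the diffeomorphism $\tau\circ\phi_t|_O$ carries $K$ to $T\F$. Hence $K|_O$ is spanned by continuous vector fields on $O$. Fix a chart of $L$ around $x$. By Proposition \ref{prop-onto}, suitable continuous combinations $X_1,\dots,X_d$ of these fields, defined near $\beta$, project to the coordinate fields.

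Let $a^j$ be the coordinate vector of $x-x_j$, so that $a^j\to0$. For large $j$, Peano's theorem gives an integral curve of $\sum_i a^j_iX_i$ that starts at $\beta_j$ and is defined on $[0,1]$. It ends over $x$, and it stays in $C$ by \eqref{eq-stay}. So $x\in\tau(C)$, and hence $\tau(C)=L$. This completes the proof of (1) and (2).

For (3), let $q\notin L$. Since $L$ is closed, the Hopf--Rinow theorem provides a shortest geodesic from $L$ to $q$. It starts orthogonally to $L$, so $q=\eta_1(\alpha)$ for some nonzero $\alpha\in\nu^*L$. If $C$ is the characteristic through $\alpha$, then $\eta_1(C)=L_q$ by (1). \qed

\begin{rem}
Forward completeness alone does not suffice for surjectivity. The Funk metric on the open unit disc is forward complete and has dual norm $F^*(x,\zeta)=|\zeta|-\langle x,\zeta\rangle$. On the level $F^*=1$, Hamilton's equations read $\dot x=\zeta/|\zeta|-x$ and $\dot\zeta=\zeta$. So the chords $x_1=\mathrm{const}$ form a smooth s.F.f. On the characteristic given by $dx_1$ along the chord $x_1=0$, the map $\eta_t$ is the homothety with center $(1,0)$ and ratio $e^{-t}$. For $t>0$ its image has euclidean length $2e^{-t}$, whereas the leaf containing it has the larger length $2\sqrt{2e^{-t}-e^{-2t}}$.
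\end{rem}

\begin{thebibliography}{99}

\bibitem{Alex} M. M. Alexandrino, \emph{Desingularization of singular Riemannian foliation}, Geom. Dedicata \textbf{149} (2010), 397--416.

\bibitem{AAJ1} M. M. Alexandrino, B. O. Alves and M. A. Javaloyes, \emph{On singular Finsler foliation}, Ann. Mat. Pura Appl. \textbf{198} (2019), 205--226; arXiv:1708.05457.

\bibitem{AAJ2} M. M. Alexandrino, B. O. Alves and M. A. Javaloyes, \emph{On equifocal Finsler submanifolds and analytic maps}, Israel J. Math. (2024); arXiv:2102.01257.

\bibitem{AT} M. M. Alexandrino and D. T\"oben, \emph{Equifocality of a singular Riemannian foliation}, Proc. Amer. Math. Soc. \textbf{136} (2008), 3271--3280; arXiv:0704.3251.

\bibitem{AO} B. O. Alves and J. C. de Oliveira, \emph{Generalized semi-Riemannian submersions and foliations}, arXiv:2609.03951.

\bibitem{BCS} D. Bao, S.-S. Chern and Z. Shen, \emph{An Introduction to Riemann--Finsler Geometry}, Springer, 2000.

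\bibitem{KL} V. Kapovitch and A. Lytchak, \emph{The structure of submetries}, Geom. Topol. \textbf{26} (2022), 2649--2711; arXiv:2007.01325.

\bibitem{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on Manifolds}, Springer, 1990.

\bibitem{LT} A. Lytchak and G. Thorbergsson, \emph{Curvature explosion in quotients and applications}, J. Differential Geom. \textbf{85} (2010), 117--139.

\bibitem{LW} A. Lytchak and B. Wilking, \emph{Smoothness of submetries}, arXiv:2411.15324.

\bibitem{MR} R. A. E. Mendes and M. Radeschi, \emph{Laplacian algebras, manifold submetries, and the inverse invariant theory problem}, Geom. Funct. Anal. \textbf{30} (2020), 536--573.

\bibitem{Molino} P. Molino, \emph{Riemannian Foliations}, Progress in Mathematics 73, Birkh\"auser, 1988.

\bibitem{NS} H. Nahari and T. Strobl, \emph{Singular Riemannian foliations and $\mathcal I$-Poisson manifolds}, arXiv:2210.17306.

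\bibitem{Sa1} M. R. Sandoval, \emph{The singularities of the wave trace of the basic Laplacian of a Riemannian foliation}, arXiv:math/0608348.

\bibitem{Sa2} M. R. Sandoval, \emph{Mean curvature and the wave invariants of the basic spectrum for a Riemannian foliation}, arXiv:2205.05603.

\bibitem{Sussmann} H. J. Sussmann, \emph{Orbits of families of vector fields and integrability of distributions}, Trans. Amer. Math. Soc. \textbf{180} (1973), 171--188.

\bibitem{TT} C.-L. Terng and G. Thorbergsson, \emph{Submanifold geometry in symmetric spaces}, J. Differential Geom. \textbf{42} (1995), 665--718.

\bibitem{Wilking} B. Wilking, \emph{A duality theorem for Riemannian foliations in nonnegative sectional curvature}, Geom. Funct. Anal. \textbf{17} (2007), 1297--1320.

\end{thebibliography}

\end{document}
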